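\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\G{\Gamma}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\GG{\mathbb G}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\u{\mathbf u}
\def\v{\mathbf v}
\def\y{\mathbf y}
\def\<{\langle}
\def\>{\rangle}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\St{{\rm St}}

\begin{document}

\title[The relative Andrews--Curtis problem]
{Multiplicities of presentations and the unsolvability of the relative Andrews--Curtis problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm can decide whether two finite 2-complexes, given to be simple-homotopy equivalent relative to a common subcomplex $L$, are related by a 3-deformation relative to $L$. This is so even when each complex has just one cell outside $L$. We also construct an $L$ over which one simple-homotopy type contains infinitely many 3-deformation types, and a counterexample to the relative Andrews--Curtis conjecture in which $L$ is a one-relator complex.

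These results come from a new invariant of stable Andrews--Curtis equivalence. It is an intersection multiplicity in characteristic $p$, attached to a representation in which some elements of the group act by the Frobenius map.
\end{abstract}

\maketitle

\section{Introduction}

A simple-homotopy equivalence between finite complexes can be realised by a \emph{deformation}, that is, a finite sequence of elementary expansions and collapses. One speaks of a \emph{$d$-deformation} if the cells involved have dimension at most $d$. Wall \cite{wall} proved that for $n\ge 3$ an $(n+1)$-deformation is enough for complexes of dimension $n$, and that a common subcomplex can be held fixed throughout. For 2-complexes his method gives only a 4-deformation.

The assertion that every finite contractible 2-complex 3-deforms to a point is the stable form of the \emph{Andrews--Curtis conjecture} on balanced presentations of the trivial group \cite{AC}, \cite{wright}. The \emph{generalised conjecture} asserts that any two simple-homotopy equivalent finite 2-complexes are related by a 3-deformation. The \emph{relative conjecture} \cite{HAM} is the full analogue of Wall's theorem, with a subcomplex $L$ held fixed.

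Bridson \cite{bridson} and Lishak \cite{lishak} constructed balanced presentations whose Andrews--Curtis trivialisations are longer than any fixed tower of exponentials. MacManus and Vankov \cite{MV} have since proved that the triviality problem for balanced presentations is unsolvable. These theorems draw their strength from the word problem. They do not distinguish between complexes that are already known to have the same simple-homotopy type. For that one needs a finer invariant, and Sadofschi Costa \cite{SC} recently found one. Using a mod 2 degree on a family of ${\rm SU}(2)$ representations, he disproved the relative conjecture with a pair of complexes that each have two cells outside $L$.

One might now hope to repair Wall's theorem in dimension 2 by adding a computable obstruction to the Whitehead torsion. Our main result is that this cannot be done. Given a finite connected 2-complex $L$ and $u\in\pi_1L$, we write $L(u)$ for the complex obtained by attaching a 2-cell to $L$ along $u$.

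\begin{thmA}\label{tA}
There is a recursive sequence of finite 2-complexes $L_n$, each with a pair of edge-loops $u,v$, such that
\begin{enumerate}
\item the number of cells in $L_n$ is independent of $n$;
\item for every $n$, the identity map of $L_n$ extends to a simple-homotopy equivalence $L_n(u)\to L_n(v)$;
\item there is no algorithm that decides for which $n$ the complex $L_n(u)$ can be 3-deformed to $L_n(v)$ relative to $L_n$.
\end{enumerate}
\end{thmA}

The force of the theorem lies in (2). The complexes $L_n(u)$ and $L_n(v)$ are always related by a 4-deformation relative to $L_n$, so no invariant of simple-homotopy type can tell them apart.

The case of a single free cell was studied by Hog-Angeloni and Metzler, who proposed candidate counterexamples and showed that some of them admit no 3-deformation if new generators are forbidden \cite[\S2.3]{HAM18}. The next two theorems show that the relative conjecture fails in this case, with no restriction on new generators. It does so infinitely often over a fixed subcomplex, and it does so already for two-relator presentations.

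\begin{thmA}\label{tB}
There are a finite 2-complex $L$ and elements $u_1,u_3,u_5,\dots$ of $\pi_1L$ such that any two of the complexes $L(u_k)$ are simple-homotopy equivalent relative to $L$, but no two are related by a 3-deformation relative to $L$.
\end{thmA}

\begin{thmA}\label{tC}
There is an aspherical one-relator presentation complex $L$, with generators $U,V$ among its 1-cells, such that
\begin{enumerate}
\item each of $L(U)$ and $L(V)$ 3-deforms to a graph;
\item $L(U)$ and $L(V)$ are simple-homotopy equivalent relative to $L$;
\item there is no 3-deformation from $L(U)$ to $L(V)$ relative to $L$.
\end{enumerate}
\end{thmA}

We should say plainly what is not achieved. All three theorems hold a 2-dimensional subcomplex fixed. They settle neither the Andrews--Curtis conjecture nor the absolute form of the generalised conjecture. In Section \ref{s:last} we explain why our invariant cannot see the trivial group.

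The idea behind the invariant is as follows. Represent a group $\G$ by matrices over a power series ring, and consider the ideal generated by the entries of the matrices $u_i-1$, where $u_1,\dots,u_m$ are the relators that we are allowed to move. This ideal is useless as it stands, because it depends only on the normal closure of the $u_i$. The situation changes if we work over a perfect ring of characteristic $p$ and allow elements of $\G$ to act by powers of the Frobenius map. The normal closure then determines only the radical of the ideal. But an Andrews--Curtis move disturbs the ideal in a very mild way: at worst it raises some of the generators to a $p$-th power or takes their $p$-th roots. If there are as many equations as variables, then the multiplicity of the solution changes by a power of $p$, and its prime-to-$p$ part $\nu$ survives. The terms in the following statement are defined in Sections \ref{s:moves} and \ref{s:inv}.

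\begin{thmA}\label{tD}
Let $\rho$ be a Frobenius representation of a group $\G$, and let $\u,\v\in\G^m$ be stably Andrews--Curtis equivalent. If $\u$ is $\rho$-isolated then so is $\v$, and
$$\nu_\rho(\u)=\nu_\rho(\v).$$
\end{thmA}

In Section \ref{s:seed} we construct a finitely presented seed group in which $\nu_\rho$ takes every odd value on the normal generators of one perfect normal subgroup. Theorems \ref{tB} and \ref{tC} follow quickly. The invariant is local and is defined for any smooth matrix group, connected or not. This allows us to combine it with the finite quotients of an auxiliary group, and Theorem \ref{tA} then follows from a theorem of Slobodskoi.

Several of the ingredients have earlier sources. Counting solutions in matrix groups in order to study relators goes back to Gerstenhaber and Rothaus \cite{GR}, and \cite{SC} is the closest precedent for Theorem \ref{tD}. Borisov and Sapir \cite{BS} let a stable letter act by Frobenius when they proved that mapping tori of free group endomorphisms are residually finite. Normalised length over perfect rings is a standard tool, due in this form to Faltings \cite{faltings}. The displacement trick in Section \ref{s:undec} is Higman's \cite{higman}.

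\section{Elementary Moves and Deformations}\label{s:moves}

Our commutator convention is $[a,b]=aba^{-1}b^{-1}$. We write $F_k$ for the free group with basis $\y=(y_1,\dots,y_k)$.

\subsection{Moves on tuples}
The \emph{AC-moves} on a tuple $\u=(u_1,\dots,u_m)$ of elements of a group $\G$ are:
\begin{enumerate}
\item[{\bf(AC1)}] $u_i\mapsto u_i^{-1}$;
\item[{\bf(AC2)}] $u_i\mapsto u_iu_j$, where $j\ne i$;
\item[{\bf(AC3)}] $u_i\mapsto \gamma u_i\gamma^{-1}$, where $\gamma\in\G$.
\end{enumerate}

\begin{definition}
Tuples $\u,\v\in\G^m$ are \emph{stably Andrews--Curtis equivalent} if, for some $k\ge0$ and some automorphism $\varphi$ of $\G*F_k$ that is the identity on $\G$, the tuple $(\u,\y)$ can be transformed into $(\v,\varphi(\y))$ by AC-moves in $\G*F_k$.
\end{definition}

If $L$ is a finite connected 2-complex and $\u$ is a tuple in $\pi_1L$, then $L(\u)$ is obtained from $L$ by attaching one 2-cell along each entry of $\u$. A deformation is \emph{relative to $L$} if no cell of $L$ is removed. Changing an attaching map by a homotopy in $L$ is a 3-deformation relative to $L$: expand across the homotopy, then collapse the old cell. So the choice of loops representing $\u$ will not matter.

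We need the following relative version of Wright's theorem \cite{wright}. It is stated in this form in \cite[Lemma 2.1]{SC}, where its history is explained.

\begin{lemma}\label{l:wright}
If $L(\u)$ can be 3-deformed to $L(\v)$ relative to $L$, then $\u$ and $\v$ are stably Andrews--Curtis equivalent in $\pi_1L$.
\end{lemma}

\subsection{A supply of simple-homotopy equivalences}
The next lemma is well known.

\begin{lemma}\label{l:simple}
Suppose that $u,v\in\pi_1L$ have the same normal closure $M$ and that $uv^{-1}\in[M,M]$. Then the identity map of $L$ extends to a simple-homotopy equivalence $L(u)\to L(v)$.
\end{lemma}

\begin{proof}
The boundary map $\partial:\pi_2(L(v),L)\to\pi_1L$ has image $M$, so it maps the commutator subgroup of $\pi_2(L(v),L)$ onto $[M,M]$. Let $\epsilon$ be the class of the new cell, so that $\partial\epsilon=v$. Choose $\gamma$ in the commutator subgroup with $\partial(\gamma\epsilon)=u$, and use $\gamma\epsilon$ to extend the identity of $L$ to a cellular map $f:L(u)\to L(v)$. This map induces the identity on $\pi=\pi_1L/M$.

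Pass to universal covers, and let $\overline L$ be the preimage of $L$. The lift of $f$ is the identity on $C_*(\overline L)$. In each complex, the chains relative to $\overline L$ form a copy of $\Z\pi$ in degree 2. The Hurewicz map kills $\gamma$, so $f$ sends the preferred generator of the first copy to that of the second. Thus $f$ is given on cellular chains by unitriangular matrices, and it is a homotopy equivalence with zero torsion.
\end{proof}

\section{The Proof of Theorem \ref{tD}}\label{s:inv}

Fix a prime $p$. The commutative algebra that we use can be found in \cite{matsumura}.

\subsection{Normalised length}
Let $A=\F_p[[x_1,\dots,x_d]]$ and put
$$A_e=\F_p[[x_1^{1/p^e},\dots,x_d^{1/p^e}]],\qquad A_\infty=\bigcup_{e\ge0}A_e.$$
The ring $A_\infty$ is local, with maximal ideal $\m$ say, and the Frobenius map $\tau(a)=a^p$ is an automorphism of it.

Given a finitely generated ideal $J=(f_1,\dots,f_n)$ of $A_\infty$, choose $e$ so that all $f_i$ lie in $A_e$ and define
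$$\lambda(J)=p^{-ed}\,\dim_{\F_p}A_e/(f_1,\dots,f_n).$$
Since $A_{e+1}$ is free of rank $p^d$ over $A_e$, this does not depend on $e$. It does not depend on the generators either, because two finite generating sets for $J$ generate the same ideal of $A_e$ when $e$ is large. If $J\subseteq\m$ and $\lambda(J)$ is finite, then $\lambda(J)$ is a positive element of $\Z[1/p]$.

\begin{lemma}\label{l:power}
If $f_1,\dots,f_d\in\m$ and $j\in\Z$, then
$$\lambda(f_1^{p^j},f_2,\dots,f_d)=p^j\,\lambda(f_1,f_2,\dots,f_d).$$
In particular, one side is finite if and only if the other is.
\end{lemma}

\begin{proof}
By symmetry we may assume that $j\ge0$. We work in a ring $A_e$ that contains the $f_i$. The two ideals have the same radical, so they have finite colength simultaneously. When they do, $f_1,\dots,f_d$ is a system of parameters in the regular local ring $A_e$, and hence is a regular sequence in any order. Thus $f_1$ is not a zero-divisor in $S=A_e/(f_2,\dots,f_d)$, and each quotient $f_1^iS/f_1^{i+1}S$ is isomorphic to $S/f_1S$.
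\end{proof}

\subsection{Frobenius representations}
Let $\GG$ be a smooth closed subgroup of a general linear group over $\F_p$, and let $g=\dim\GG$. We do not assume that $\GG$ is connected. The map $\tau$ acts on $\GG(A_\infty)$ entry by entry. We form
$$\mathcal G(A)=\GG(A_\infty)\rtimes\<\tau\>,\qquad \<\tau\>\cong\Z.$$
Let $\GG(\m)$ be the kernel of $\GG(A_\infty)\to\GG(\F_p)$. It is normal in $\mathcal G(A)$.

For $h\in\GG(\m)$, let $J(h)$ be the ideal generated by the entries of $h-1$. This is the smallest ideal modulo which $h$ is the identity. Hence, for $h,h'\in\GG(\m)$ and $a\in\GG(A_\infty)$,
\begin{equation}\label{e:J}
J(h^{-1})=J(aha^{-1})=J(h),\qquad J(hh')+J(h')=J(h)+J(h').
\end{equation}

Because $\GG$ is smooth, we can choose $g$ of the entries of $h-1$ that, regarded as functions on $\GG$, form a regular system of parameters at the identity. Call them $z=(z_1,\dots,z_g)$. The completed local ring at the identity is then $\F_p[[z]]$. So there is a matrix $Y(z)\in\GG(\F_p[[z]])$, with $Y(0)=1$ and coordinates $z$, such that $h=Y(z(h))$ for all $h\in\GG(\m)$. We call $Y(z)$ the \emph{generic element}. It follows that
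\begin{equation}\label{e:coords}
J(h)=(z_1(h),\dots,z_g(h)),\qquad z_i(\tau h\tau^{-1})=z_i(h)^p .
\end{equation}

\begin{definition}
A \emph{Frobenius representation} of a group $\G$ is a homomorphism $\rho:\G\to\mathcal G(A)$, for some $\GG$ and $A$ as above. A tuple $\u\in\G^m$ is \emph{$\rho$-isolated} if
\begin{enumerate}
\item $d=mg$;
\item each $\rho(u_i)$ lies in $\GG(\m)$;
\item the ideal $J_\rho(\u)=\sum_iJ(\rho(u_i))$ has $\lambda(J_\rho(\u))<\infty$.
\end{enumerate}
In this case we define $\nu_\rho(\u)$ to be the unique positive integer, prime to $p$, such that $\lambda(J_\rho(\u))/\nu_\rho(\u)$ is a power of $p$.
\end{definition}

\subsection{The effect of the moves}

\begin{lemma}\label{l:AC}
AC-moves preserve the property of being $\rho$-isolated, and they preserve $\nu_\rho$.
\end{lemma}

\begin{proof}
Condition (2) is preserved because $\GG(\m)$ is normal. By (\ref{e:J}), the moves (AC1) and (AC2) do not change $J_\rho(\u)$.

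Suppose that $u_i$ is conjugated by $\gamma$, where $\rho(\gamma)=a\tau^j$ with $a\in\GG(A_\infty)$. By (\ref{e:coords}), the ideal $J_\rho(\u)$ is generated by the $mg=d$ coordinates of $\rho(u_1),\dots,\rho(u_m)$. By (\ref{e:J}) and (\ref{e:coords}), the new ideal is obtained by raising $g$ of these generators to the power $p^j$. Lemma \ref{l:power} shows that $\lambda$ is multiplied by $p^{jg}$.
\end{proof}

Next we adjoin free generators. Let $B$ be the power series ring over $A$ in $k$ new blocks of $g$ variables, $\mathbf z=(z^{(1)},\dots,z^{(k)})$, and put $d'=d+kg$. Extend $\rho$ to
$$\rho':\G*F_k\to\mathcal G(B),\qquad \rho'(y_j)=Y(z^{(j)}).$$

\begin{lemma}\label{l:stab}
A tuple $\u\in\G^m$ is $\rho$-isolated if and only if $(\u,\y)$ is $\rho'$-isolated, and in that case $\nu_{\rho'}(\u,\y)=\nu_\rho(\u)$.
\end{lemma}

\begin{proof}
Conditions (1) and (2) hold for one tuple if and only if they hold for the other. When they do, $J_{\rho'}(\u,\y)$ is generated by $\mathbf z$ together with generators $\mathbf f\subset A_e$ of $J_\rho(\u)$. We have
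$$\dim B_e/(\mathbf f,\mathbf z)=p^{ekg}\dim A_e/(\mathbf f),$$
so the two normalised lengths are equal.
\end{proof}

It remains to consider a change of basis. The point here is that such a change induces a purely inseparable change of variables.

\begin{lemma}\label{l:basis}
Let $\v\in\G^m$, and let $\varphi$ be an automorphism of $\G*F_k$ that is the identity on $\G$. If $(\v,\varphi(\y))$ is $\rho'$-isolated, then so is $(\v,\y)$, and the two tuples have the same value of $\nu_{\rho'}$.
\end{lemma}

\begin{proof}
By hypothesis, the matrices $\rho'(\varphi(y_j))$ are congruent to the identity modulo the maximal ideal of $B_\infty$. Their coordinates form a tuple $\mathbf z'$ of $kg$ elements in the maximal ideal of some $B_e$. Let $\theta:B\to B_e$ be the continuous homomorphism that fixes each $x_i$ and sends $\mathbf z$ to $\mathbf z'$.

The map $\theta$ extends uniquely to an endomorphism of $B_\infty$. This endomorphism commutes with $\tau$ and is the identity on $A_\infty$. It therefore induces an endomorphism $\theta_*$ of $\mathcal G(B)$, and by checking on $\G$ and on the $y_j$ we see that
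\begin{equation}\label{e:theta}
\theta_*\circ\rho'=\rho'\circ\varphi.
\end{equation}
In particular $\rho'(y_j)=\theta_*\rho'(\varphi^{-1}(y_j))$, so each of the variables $\mathbf z$ lies in $\theta(B_\infty)$. Hence there is a power $q$ of $p$ such that the $q$-th power of every variable of $B$ lies in $\theta(B)$. The preimages of these powers are not units, so by continuity
$$B^q\ \subseteq\ \theta(B)\ \subseteq\ B_e,$$
where $B^q$ is the ring of power series in the $q$-th powers of the variables.

It follows that $B_e$ is a finite module over $\theta(B)$. Thus $\theta(B)$ has dimension $d'$, and since $B$ is a domain of that dimension, $\theta$ is injective. So $\theta(B)$ is a regular local ring, and the finite Cohen--Macaulay extension $B_e$ is free over it. The rank is the degree of the extension of fraction fields. This divides the degree $(p^eq)^{d'}$ of $B_e$ over $B^q$, so it equals $p^s$ for some $s$.

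Taking $p^n$-th roots, we see that $B_{e+n}$ is free of rank $p^s$ over $\theta(B_n)\cong B_n$. Therefore, if an ideal $I\subseteq B_\infty$ is generated by a finite set $\mathbf f\subset B_n$, then
$$\lambda\big(\theta(I)B_\infty\big)=p^{-(e+n)d'}\,p^s\dim B_n/(\mathbf f)=p^{s-ed'}\lambda(I).$$
Take $I=J_{\rho'}(\v,\y)$. By (\ref{e:theta}) we have $\theta(I)B_\infty=J_{\rho'}(\v,\varphi(\y))$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{tD}}
Choose $k$ and $\varphi$ so that $(\u,\y)$ can be transformed into $(\v,\varphi(\y))$ by AC-moves. Apply Lemmas \ref{l:stab}, \ref{l:AC}, \ref{l:basis} and \ref{l:stab}, in that order. Each tuple in the following chain is then isolated, and
$$\nu_\rho(\u)=\nu_{\rho'}(\u,\y)=\nu_{\rho'}(\v,\varphi(\y))=\nu_{\rho'}(\v,\y)=\nu_\rho(\v).\eqno\square$$

\section{The Seed Group}\label{s:seed}

From now on $p=2$. We want a finitely presented group with a perfect normal subgroup that has normal generators of many different multiplicities.

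\subsection{Steinberg groups}
For a commutative ring $R$, the Steinberg group $\St_4(R)$ has generators $X_{ij}(f)$, with $1\le i\ne j\le4$ and $f\in R$. Its defining relations are $X_{ij}(f)X_{ij}(f')=X_{ij}(f+f')$ and
$$[X_{ij}(f),X_{jl}(f')]=X_{il}(ff')\quad(i\neq l),\qquad [X_{ij}(f),X_{kl}(f')]=1\quad(j\ne k,\ i\ne l).$$
Sending $X_{ij}(f)$ to the elementary matrix $e_{ij}(f)$ defines an epimorphism $\St_4(R)\to E_4(R)\le\SL_4(R)$. We shall use three facts.

\begin{enumerate}
\item[{\bf(S1)}] If $R$ is finitely generated as a ring, and hence finitely presented, then $\St_4(R)$ is finitely presented (Krsti\'c and McCool \cite{KM}).
\item[{\bf(S2)}] The kernel of $\St_4(R)\to E_4(R)$ is central (van der Kallen \cite{vdK}).
\item[{\bf(S3)}] If $H\le\GL_4(R)$ is normalised by $E_4(R)$, then there is an ideal $I$ such that every element of $H$ is scalar modulo $I$, and $e_{ij}(f)\in H$ for all $f\in I$ and $i\ne j$ (Wilson \cite{wilson}).
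\end{enumerate}

For a unit $a$ one puts $w_{ij}(a)=X_{ij}(a)X_{ji}(-a^{-1})X_{ij}(a)$ and $h_{ij}(a)=w_{ij}(a)w_{ij}(-1)$. The image of $h_{ij}(a)$ is the diagonal matrix with $a$ in position $i$, with $a^{-1}$ in position $j$, and with $1$ elsewhere. Also $h_{ij}(1)=1$.

\subsection{The group $\G$ and the elements $u_k$}
Let
$$R=\F_2\big[x_1,\dots,x_{15},\,(1+x_{13})^{-1},\,(1+x_{14})^{-1},\,(1+x_{15})^{-1}\big]$$
and let $\n=(x_1,\dots,x_{15})\subset R$. The ring endomorphism $f\mapsto f^2$ induces an endomorphism of $\St_4(R)$. We define $\G$ to be its mapping torus:
$$\G=\big\<\,\St_4(R),\,t\ \big|\ tX_{ij}(f)t^{-1}=X_{ij}(f^2)\ \text{ for all } i,j,f\,\big\>.$$
By (S1), $\G$ is finitely presented.

Let $N$ be the normal closure in $\G$ of the elements $X_{ij}(f)$ with $f\in\n$. It is clear from the presentations that $\G/N\cong\St_4(\F_2)\times\Z$.

\begin{lemma}\label{l:perfect}
The group $N$ is perfect.
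\end{lemma}

\begin{proof}
If $f\in\n$ and $i,j,l$ are distinct, then
$$tX_{ij}(f)t^{-1}=X_{ij}(f^2)=[X_{il}(f),X_{lj}(f)]\in[N,N].$$
Since $[N,N]$ is normal in $\G$, it contains all the normal generators of $N$.
\end{proof}

Fix an ordering of the twelve pairs $(i,j)$ with $i\ne j$. Given $k\ge1$, let the elements $f_{ij}$ be $x_1^k,x_2,\dots,x_{12}$ in that order, and define
$$u_k=\prod_{i>j}X_{ij}(f_{ij})\cdot h_{14}(1+x_{13})\,h_{24}(1+x_{14})\,h_{34}(1+x_{15})\cdot\prod_{i<j}X_{ij}(f_{ij}).$$
This element has trivial image in $\St_4(R/\n)$, so $u_k\in N$. We write $\overline u_k$ for its image in $\SL_4(R)$.

\begin{lemma}\label{l:cell}
Let $I$ be an ideal in a commutative $R$-algebra.
\begin{enumerate}
\item $\overline u_k\equiv1\pmod I$ if and only if $x_1^k,x_2,\dots,x_{15}\in I$.
\item If $\overline u_k$ is scalar modulo $I$, then $x_i^q\in I$ for all $i$ whenever $q\ge\max\{k,4\}$.
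\end{enumerate}
\end{lemma}

\begin{proof}
We have $\overline u_k=T^-DT^+$, where $T^-$ and $T^+$ are lower and upper unitriangular and $D={\rm diag}(a,b,c,(abc)^{-1})$, with $a=1+x_{13}$, $b=1+x_{14}$ and $c=1+x_{15}$. A factorisation of this form is unique over any commutative ring. So $\overline u_k$ is scalar modulo $I$ if and only if $T^\pm\equiv1$ and $D$ is scalar.

By looking at successive diagonals, one sees that $T^\pm\equiv1$ if and only if every $f_{ij}$ lies in $I$. This gives (1). If $D$ is scalar modulo $I$, then $a\equiv b\equiv c$ and $a^4\equiv1$. In characteristic 2 this implies $x_{13}^4,x_{14}^4,x_{15}^4\in I$, which gives (2).
\end{proof}

\begin{prop}\label{p:gen}
For every $k\ge1$, the normal closure of $u_k$ in $\G$ is $N$.
\end{prop}

\begin{proof}
Let $H$ be the normal closure of $u_k$ in $\St_4(R)$. Apply (S3) to its image in $E_4(R)$ to obtain an ideal $I$, and choose $q=2^e\ge\max\{k,4\}$. By Lemma \ref{l:cell}(2), $I$ contains each $x_i^q$. Hence it contains $f^q$ for every $f\in\n$.

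Fix $f\in\n$ and distinct $i,j,l$. By (S3) and (S2), there is a central element $\zeta$ with $X_{il}(f^q)\zeta\in H$. Therefore
$$X_{ij}(f^q)=[X_{il}(f^q)\zeta,\,X_{lj}(1)]\in H.$$
In $\G$ we have $X_{ij}(f)=t^{-e}X_{ij}(f^q)t^e$. So the normal closure of $u_k$ contains $N$, and we have already seen that $u_k\in N$.
\end{proof}

\subsection{The multiplicities}
Take $\GG=\SL_4$, which has dimension $15$, and $A=\F_2[[x_1,\dots,x_{15}]]$. The inclusion $R\subset A$ gives a Frobenius representation
$$\rho:\G\to\SL_4(A_\infty)\rtimes\<\tau\>,\qquad X_{ij}(f)\mapsto e_{ij}(f),\quad t\mapsto\tau.$$
Lemma \ref{l:cell}(1) shows that $J_\rho(u_k)=(x_1^k,x_2,\dots,x_{15})$, and this ideal has normalised length $k$. We record the conclusion.

\begin{prop}\label{p:value}
Each $u_k$ is $\rho$-isolated, and $\nu_\rho(u_k)=k$ when $k$ is odd.
\end{prop}

\subsection{Proof of Theorem \ref{tB}}
Let $L$ be the complex of a finite presentation of $\G$. By Proposition \ref{p:gen} and Lemma \ref{l:perfect}, the $u_k$ all have normal closure $N=[N,N]$. Lemma \ref{l:simple} therefore provides the simple-homotopy equivalences. If $k$ and $k'$ are odd and $L(u_k)$ 3-deforms to $L(u_{k'})$ relative to $L$, then $k=k'$ by Lemma \ref{l:wright}, Theorem \ref{tD} and Proposition \ref{p:value}.\hfill$\square$

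\subsection{Proof of Theorem \ref{tC}}
Put $u=u_1$ and $v=u_3$. Since $N$ is perfect, we can fix an equality in $\G$ of the form
\begin{equation}\label{e:comm}
uv^{-1}=\prod_{i=1}^s[a_i,b_i],\qquad a_i,b_i\in N.
\end{equation}
Let $S$ be a finite generating set for $\G$. Map the free group $F$ on $S\sqcup\{U,V\}$ onto $\G$ by $U\mapsto u$ and $V\mapsto v$. Each of $u$ and $v$ normally generates $N$. So we can lift $a_i$ to a word $\tilde a_i$ in the normal closure of $U$, and $b_i$ to a word $\tilde b_i$ in the normal closure of $V$. Define
$$W=VU^{-1}\prod_{i=1}^s[\tilde a_i,\tilde b_i],$$
and let $L$ be the complex of $\<S,U,V\mid W\>$. The exponent sum of $V$ in $W$ is $1$, so $W$ is not a proper power and $L$ is aspherical \cite{lyndon}.

In $F$ we have $W\equiv V$ modulo the normal closure of $U$, and $W\equiv U^{-1}$ modulo the normal closure of $V$. Hence AC-moves transform both $(W,U)$ and $(W,V)$ into $(U,V)$. Thus both $L(U)$ and $L(V)$ 3-deform to a wedge of $|S|$ circles, which is (1).

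The same congruences show that $U$ and $V$ have the same normal closure $M$ in $\pi_1L$, and the relation $W=1$ shows that $UV^{-1}\in[M,M]$. So (2) follows from Lemma \ref{l:simple}.

By (\ref{e:comm}), the map $F\to\G$ factors through $\pi_1L$. Composing with $\rho$, we obtain a Frobenius representation of $\pi_1L$ for which $\nu(U)=1$ and $\nu(V)=3$. So (3) follows from Lemma \ref{l:wright} and Theorem \ref{tD}.\hfill$\square$

\section{The Proof of Theorem \ref{tA}}\label{s:undec}

We shall attach to the seed group a switch, operated by a word $w$ in an auxiliary group. If $w$ is trivial, the switch identifies $u$ with $v$. If $w$ survives in a finite quotient, it leaves the multiplicities distinct. The auxiliary group is supplied by the following theorem of Slobodskoi \cite{slob}; see also the account in \cite[\S2]{BW}. Two disjoint sets of integers are \emph{recursively inseparable} if no recursive set contains one and is disjoint from the other.

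\begin{theorem}[Slobodskoi]\label{t:slob}
There are a finitely presented group $G$, a recursive sequence of words $w_n$ in its generators, and recursively inseparable sets $\mathcal X,\mathcal Y\subset\mathbb N$ with the following properties. If $n\in\mathcal X$, then $w_n=1$ in $G$. If $n\in\mathcal Y$, then $w_n$ has non-trivial image in some finite quotient of $G$.
\end{theorem}

\subsection{The construction}
We keep $u=u_1$, $v=u_3$ and the equality (\ref{e:comm}). Fix finite presentations of $\G$ and $G$, and fix words representing $u$ and $v$. Given a word $w$ in the generators of $G$, take the disjoint union of the two presentations. Adjoin $6s$ generators $\alpha_{ic},\beta_{ic}$, where $1\le i\le s$ and $1\le c\le3$, and the single relation
\begin{equation}\label{e:switch}
uv^{-1}=\prod_{i=1}^s\ \prod_{c=1}^3\ \big[[\alpha_{ic},w],\,\beta_{ic}\big].
\end{equation}
Let $\G_w$ be the group so presented, and let $L_w$ be the presentation complex. The number of cells in $L_w$ does not depend on $w$.

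\begin{lemma}\label{l:always}
For every $w$, the identity of $L_w$ extends to a simple-homotopy equivalence $L_w(u)\to L_w(v)$.
\end{lemma}

\begin{proof}
In $\G_w$, both $u$ and $v$ normally generate the normal closure $M$ of the image of $N$. By (\ref{e:comm}) we have $uv^{-1}\in[M,M]$, so Lemma \ref{l:simple} applies.
\end{proof}

\begin{lemma}\label{l:off}
If $w=1$ in $G$, then $L_w(u)$ 3-deforms to $L_w(v)$ relative to $L_w$.
\end{lemma}

\begin{proof}
Relation (\ref{e:switch}) gives $u=v$ in $\G_w$, so the two attaching maps are homotopic in $L_w$.
\end{proof}

\begin{lemma}\label{l:on}
If $w$ has non-trivial image in a finite quotient $Q$ of $G$, then $L_w(u)$ does not 3-deform to $L_w(v)$ relative to $L_w$.
\end{lemma}

\begin{proof}
Let $\GG=(\SL_4)^Q\rtimes Q$, where $Q$ permutes the factors by left multiplication. Realised as a group of block monomial matrices, $\GG$ is smooth of dimension $15|Q|$. Let $A$ be the power series ring over $\F_2$ in the $15|Q|$ variables $x_{l,q}$, where $1\le l\le15$ and $q\in Q$. For $f\in R$, write $f_q\in A$ for the result of substituting $x_{l,q}$ for $x_l$.

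We define a Frobenius representation $\sigma:\G_w\to\mathcal G(A)$. On $\G$ it is given by
$$X_{ij}(f)\mapsto\big(e_{ij}(f_q)\big)_{q\in Q},\qquad t\mapsto\tau,$$
and on $G$ it is the quotient map $G\to Q\le\GG(\F_2)$. Note that $\sigma(N)$ lies in the base group $\SL_4(A_\infty)^Q$.

Let $\overline w\in Q$ be the image of $w$. Left multiplication by $\overline w$ has no fixed point in $Q$. By colouring each of its cycles with at most three colours, we obtain a partition $Q=Q_1\sqcup Q_2\sqcup Q_3$ with $\overline wQ_c\cap Q_c=\emptyset$ for each $c$. Define $\sigma(\alpha_{ic})$ to be the element of the base group that agrees with $\sigma(a_i)$ in the coordinates $Q_c$ and is trivial in the others. Define $\sigma(\beta_{ic})$ in the same way from $\sigma(b_i)$.

We must check relation (\ref{e:switch}). Put $\alpha=\sigma(\alpha_{ic})$ and $\beta=\sigma(\beta_{ic})$. Then $[\alpha,\overline w]=\alpha\alpha'$, where $\alpha'=\overline w\alpha^{-1}\overline w^{-1}$ is supported on $\overline wQ_c$ and therefore commutes with $\beta$. Hence $[[\alpha,\overline w],\beta]=[\alpha,\beta]$. Taking the product over $c$ gives $[\sigma(a_i),\sigma(b_i)]$. So the right-hand side of (\ref{e:switch}) maps to $\prod_i[\sigma(a_i),\sigma(b_i)]$, which equals $\sigma(uv^{-1})$ by (\ref{e:comm}). Thus $\sigma$ is well defined.

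Applying Lemma \ref{l:cell}(1) in each coordinate, we find that
$$J_\sigma(u_k)=\big(x_{1,q}^k,\,x_{2,q},\dots,x_{15,q}\ :\ q\in Q\big).$$
The number of variables equals $\dim\GG$, so $u$ and $v$ are $\sigma$-isolated, with
$$\nu_\sigma(u)=1,\qquad\nu_\sigma(v)=3^{|Q|}.$$
Theorem \ref{tD} and Lemma \ref{l:wright} complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{tA}}
Let $L_n=L_{w_n}$, with $w_n$ as in Theorem \ref{t:slob}. This is a recursive sequence satisfying (1), and (2) is Lemma \ref{l:always}. Consider the set of $n$ for which $L_n(u)$ 3-deforms to $L_n(v)$ relative to $L_n$. It contains $\mathcal X$ by Lemma \ref{l:off}, and it is disjoint from $\mathcal Y$ by Lemma \ref{l:on}. Hence it is not recursive.\hfill$\square$

\section{Closing Remarks}\label{s:last}

\subsection{Counting normal generators}
Theorem \ref{tD} concerns systems with as many equations as variables. When there are fewer equations, Krull's height theorem takes the place of multiplicity. It gives a lower bound that is additive under free products and is unaffected by stabilisation, in a situation where the abelianisation gives no information.

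\begin{prop}
Let $\G_m$ be the free product of $m$ copies of the seed group $\G$, and let $N_m$ be the normal closure of the $m$ copies of $N$. Then $N_m$ is perfect, and for every $k\ge0$ the normal closure of $N_m\cup F_k$ in $\G_m*F_k$ needs exactly $m+k$ normal generators.
\end{prop}

\begin{proof}
Perfectness follows from Lemma \ref{l:perfect}. The $m$ copies of $u_1$, together with $\y$, form a normal generating set.

For the lower bound, let $A$ have $m+k$ blocks of $15$ variables. Represent each copy of $\G$ by $\rho$, using its own block, and send each $y_j$ to the generic element of $\SL_4$ in one of the remaining blocks. Suppose that $n$ elements normally generate. Their images lie in $\SL_4(\m)$, and by (\ref{e:coords}) their ideal $J$ is generated by $15n$ elements of $\m$.

The map $\tau$ preserves the radical $\sqrt J$, so the congruence subgroup of level $\sqrt J$ is normal in $\mathcal G(A)$. It therefore contains the images of the $y_j$ and of the copies of $u_1$. Hence $\sqrt J$ contains every variable. Krull's theorem, applied in $A_e$ for large $e$, gives $15n\ge15(m+k)$.
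\end{proof}

\subsection{The trivial group}
If the image of a Frobenius representation $\rho$ lies in $\GG(A_\infty)$, then $J_\rho(\u)$ depends only on the normal closure of $\u$. So $\nu_\rho$ can distinguish tuples with the same normal closure only when the composite $\G\to\mathcal G(A)\to\<\tau\>$ is non-trivial. This homomorphism kills $\u$. The method is therefore confined to complexes $L(\u)$ with positive first Betti number, and it says nothing about balanced presentations of the trivial group.

\subsection{A test in the absolute case}
Nothing in Theorem \ref{tD} requires $L$ to have 2-cells. Suppose that $\mathbf r=(r_1,\dots,r_m)$ has the same normal closure as $\mathbf a=(a_1,\dots,a_m)$ in the free group on $t,a_1,\dots,a_m$, so that $\<t,\mathbf a\mid\mathbf r\>$ presents $\Z$. Choose any $p$ and $\GG$, send $t$ to $\tau$, and send the $a_i$ to independent generic elements. The argument with radicals in the last proof shows that $\mathbf r$ is isolated. If $\mathbf r$ is stably Andrews--Curtis equivalent to $\mathbf a$, then $\nu(\mathbf r)=1$. We know of no presentation that fails this test.

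\end{document}
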